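\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{abs}[equation]{}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Stable bundles with trivial Chern classes]{Stable bundles with trivial Chern classes\\ on simply connected varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
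\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $H$ be ample. Over the complex numbers, an $H$--stable vector bundle with vanishing Chern classes comes from a unitary representation of $\pi_1(X)$, by the theorems of Narasimhan--Seshadri, Donaldson and Uhlenbeck--Yau. Finitely generated linear groups are residually finite. So if $X$ has no nontrivial finite \'etale covers, the only such bundle is $\sO_X$.

In characteristic $p>0$ one has to take inseparable torsors into account as well, that is, to use Nori's fundamental group scheme $\pi^N(X)$. Esnault and Mehta \cite{EM2}, building on their proof of Gieseker's conjecture \cite{EM1} and on work of Langer \cite{LaS}, proved that if $\pi^N(X)$ is trivial, then every {\em strongly} semistable bundle with vanishing Chern classes is trivial. This leaves the following question: does the complex statement hold as it stands, without the word ``strongly''?

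The answer is yes if $\mu_{\max}(\Omega^1_X)\le 0$, because then semistability implies strong semistability \cite{MR}. The gap between the two notions matters for de Jong's conjecture that isocrystals on a simply connected variety are constant. Esnault and Shiho \cite{ES} prove it for convergent isocrystals if $\mu_{\max}(\Omega^1_X)\le 0$, or if some lattice has strongly semistable reduction. On curves of genus at least two over $\overline{\mathbb F}_p$, Frobenius periodic bundles are dense in the moduli spaces of degree zero bundles \cite{DM}. For bundles reduced from characteristic zero, Langer \cite{La26} recently showed that, in ranks two and three and in dimension at least two, failure of strong stability at a dense set of primes is always accounted for by the fundamental group.

We show that the answer is no, in every characteristic and in every dimension $n\ge 2$. Denote by $F$ the absolute Frobenius.

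\begin{theorem}\label{Main}
Let $k$ be algebraically closed of characteristic $p>0$. Let $n\ge 3$ and $e\ge 1$. There is a smooth projective variety $X$ of dimension $n$ over $k$, with an ample divisor $H$, such that the following holds.
\begin{enumerate}
\item The group scheme $\pi^N(X)$ is trivial, and so is every numerically flat bundle on $X$.
\item To every simple module $V$ of finite dimension $a$ over the free algebra $k\langle R_1,R_2\rangle$ there is attached an $H$--stable vector bundle $E_V$ of rank $2a$ with
\[ [E_V]=[\sO_X^{\oplus 2a}]\quad\text{in } K_0(X).\]
Non--isomorphic modules give non--isomorphic bundles.
\item The bundle $(F^\nu)^*E_V$ is $H$--stable for $0\le\nu<e$. It is not $H$--semistable for $\nu=e$.
\end{enumerate}
The same is true for $n=2$ if $a$ is bounded in advance.
\end{theorem}

Simple modules of dimension $a$ depend on $a^2+1$ parameters. Hence one fixed threefold with trivial fundamental group scheme carries, in every even rank $r$, a moduli space of stable bundles with vanishing Chern classes of dimension greater than $r^2/4$. These spaces have no Frobenius periodic points at all. By (3), the theorem of Esnault and Mehta cannot be saved by asking for the stability of a fixed number of Frobenius pull backs, not even in rank two. We do not treat odd ranks, and the examples do not decide de Jong's conjecture.

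The plan is the following. Triviality of $\pi^N$ holds once there are no \'etale covers and no global $1$--forms (\ref{Star}). We start from a rational surface $Y$ with a line bundle $L$ of positive degree and self--intersection zero, whose power $L^{2p^e}$ has no sections (\ref{Base}). Over $Y$ we carry out the construction of Godeaux and Serre \cite{Se}, as extended to finite flat group schemes by Raynaud \cite{Ray2}, for a Frobenius kernel twisted by $L^{-2}$. This creates classes in $H^1(X,L^{-2})$. An inseparable torsor normally creates $1$--forms too, but here they would be sections of $L^{2p^e}$ (\ref{Variety}). The bundles are extensions of $L^{\oplus a}$ by $(L^{-1})^{\oplus a}$. Their stability is checked on curves in the fibers over $Y$, by an estimate which is uniform in the rank (\ref{Stable}).

Torsors under twisted forms of $\alpha_p$, and the rank two extensions attached to them, are familiar from Raynaud's counterexample to Kodaira vanishing \cite{Ray1} and from the work of Ekedahl \cite{Ek}. Raynaud's surfaces map onto curves of genus at least two, and so have a large fundamental group.

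\section{Preliminaries}

From now on $k$ is algebraically closed of characteristic $p>0$. We fix $e\ge1$ and put $q=p^e$. Pull backs of line bundles are often denoted by the same letter. We write $L^j$ for tensor powers and $(L.L)$ for a self--intersection number.

\begin{abs}{\bf Stability and flatness.}
Stability means slope stability with respect to $\deg\sF=c_1(\sF).H^{n-1}$. A bundle $E$ is {\em strongly semistable} if all $(F^\nu)^*E$ are semistable. It is {\em numerically flat} if $E$ and $E^*$ are nef. The numerically flat bundles are exactly the strongly semistable bundles with numerically trivial Chern classes \cite{LaS}. We use the following theorem \cite{EM2}: {\em if $X$ is smooth, projective and connected and $\pi^N(X)$ is trivial, then every numerically flat bundle on $X$ is trivial.}
\end{abs}

\begin{abs}\label{Lef}{\bf Hyperplane sections.}
Let $T$ be a projective local complete intersection of pure dimension at least three, not necessarily reduced. Let $T'\subset T$ be an ample effective Cartier divisor. Then $T'$ and $T$ have the same finite \'etale covers (\cite{SGA2}, X, 3.4 and XII, 3.5).

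For the surface case we also need Langer's restriction theorem (\cite{La04}, Theorem 5.2). Let $X$ be smooth, $H$ very ample and $E$ an $H$--stable bundle. Then $E$ is stable on every smooth member of $|dH|$, as soon as $d$ exceeds a bound depending only on $X$, $H$, and the rank and Chern classes of $E$.
\end{abs}

A subsheaf of a trivial bundle is close to a constant one if its degree is close to zero:

\begin{lemma}\label{Const}
Let $C$ be a smooth connected projective curve and $V$ a finite dimensional vector space. Let $S\subset V\otimes\sO_C$ be a subsheaf of rank $s$ and degree $-\delta$. Then $\delta\ge 0$, and there are subspaces $U^-\subset U^+\subset V$ with
\[ U^-\otimes\sO_C\subset S\subset U^+\otimes\sO_C,\qquad \dim U^-\ge s-\delta,\qquad \dim U^+\le s+\delta .\]
\end{lemma}

\begin{proof}
Choose $V'\subset V$ complementary to the fiber of $S$ at a general point. Then $S\to (V/V')\otimes\sO_C$ is injective, with cokernel of length $\delta$. Dualizing gives $h^0(S^*)\le s+\delta$. Let $U^+$ be the annihilator of the kernel of $V^*\to H^0(S^*)$.

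Put $T=(V\otimes\sO_C)/S$. The map $V'\otimes\sO_C\to T$ is also injective with cokernel of length $\delta$. Hence $h^0(T)\le\dim V-s+\delta$. Let $U^-$ be the kernel of $V\to H^0(T)$.
\end{proof}

\section{Condition $(*)$ and the base surface}

We shall obtain the first part of the theorem from
\begin{quote}
{\em Condition $(*)$.} $X$ is smooth, projective and connected, $\pi_1^{\et}(X)=1$, and $H^0(X,\Omega^1_X)=0$.
\end{quote}

\begin{proposition}\label{Star}
If $X$ satisfies $(*)$, then $\pi^N(X)$ is trivial and every numerically flat bundle on $X$ is trivial.
\end{proposition}

\begin{proof}
Let $E$ be a bundle with $F^*E$ trivial. The canonical connection on $F^*E$ differs from the trivial connection by a matrix of global $1$--forms. So the two connections agree, and $E$ is trivial by Cartier descent. By induction, $E$ is trivial as soon as some $(F^\nu)^*E$ is.

Now let $E$ be associated with a torsor under a finite group scheme $G$. The induced torsor under the \'etale group $G/G^0$ is trivial, so we may assume that $G$ is infinitesimal. Then some $(F^\nu)^*E$ is trivial, and hence so is $E$. This means that $\pi^N(X)$ is trivial. The last assertion is the theorem of Esnault and Mehta.
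\end{proof}

The next lemma is a weak form of Nagata's theorem on $s^2$ points in the plane \cite{Na}. His method of placing the points on a curve gives a short proof, valid also over $\overline{\mathbb F}_p$.

\begin{lemma}\label{Base}
There are a blow up $Y$ of $\PN^2$ in finitely many points and $L\in\Pic(Y)$ such that, with $B$ the pull back of a line,
\[ (L.L)=0,\qquad (L.B)>0,\qquad H^0(Y,L^{2q})=0 .\]
In particular $H^0(Y,L^2)=0$, and $[L]+[L^{-1}]=2[\sO_Y]$ in $K_0(Y)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\PN^2$ be a smooth curve of degree $s$ and genus $g>2q$. For points $z_1,\dots,z_{s^2-1}\in\Gamma$ the line bundle
\[ N=\sO_\Gamma(s)(-z_1-\dots-z_{s^2-1}) \]
has degree one. As $s^2-1\ge g$, every element of $\Pic^1(\Gamma)$ arises in this way. For $1\le j\le 2q$, the $j$--th power map $\Pic^1(\Gamma)\to\Pic^j(\Gamma)$ is surjective, while the effective classes form a closed subset of dimension $j<g$. We can therefore choose distinct points with
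\begin{equation}\label{Nvan}
H^0(\Gamma,N^j)=0\quad\text{for } 1\le j\le 2q.
\end{equation}
Choose one more point $z_{s^2}\notin\Gamma$. Let $Y$ be the blow up of all $s^2$ points, with exceptional curves $\Sigma_i$. Put $L=\sO_Y(sB-\sum\Sigma_i)$. Then $(L.L)=0$ and $(L.B)=s$.

The strict transform $\Gamma'$ of $\Gamma$ has normal bundle $N$. By (\ref{Nvan}) and induction on $j$, we get $h^0(Y,\sO_Y(j\Gamma'))=1$ for $0\le j\le 2q$. Since $L=\sO_Y(\Gamma'-\Sigma_{s^2})$ and $\Gamma'$ does not contain $\Sigma_{s^2}$, the bundle $L^{2q}$ has no sections.

Finally, a class in $K_0$ of a rational surface is determined by its rank, its first Chern class and its Euler characteristic. Riemann--Roch gives $\chi(L)+\chi(L^{-1})=2+(L.L)=2$.
\end{proof}

\section{The quotient construction}

Fix $Y$, $L$, $B$ as in (\ref{Base}), and let $n\ge3$. For $\xi\in H^1(X,L^{-2})$ we write $\xi^{(\nu)}=(F^\nu)^*\xi\in H^1(X,L^{-2p^\nu})$. The aim of this section is:

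\begin{proposition}\label{Variety}
There are a variety $X$ of dimension $n$, a surjective morphism $f\colon X\to Y$, a very ample divisor $A$ on $X$ and classes $\xi_0,\xi_1,\xi_2\in H^1(X,L^{-2})$ with the following properties.
\begin{enumerate}
\item $X$ satisfies $(*)$, and $H^0(X,L^2)=0$.
\item The intersection $C$ of a general fiber of $f$ with $n-3$ general members of $|A|$ is a smooth connected curve.
\item For $0\le\nu<e$, the restrictions of $\xi_0^{(\nu)},\xi_1^{(\nu)},\xi_2^{(\nu)}$ to $C$ are linearly independent. Moreover $\xi_\alpha^{(e)}=0$ on $X$ for all $\alpha$.
\end{enumerate}
\end{proposition}

\begin{abs}{\bf The ambient space.}
Put $M=L^{-2}$. Let $P\to Y$ be the bundle of lines in
\[ (\sO_Y\oplus M^{\oplus3})^{\oplus(n+1)}. \]
It has homogeneous coordinates
\[ x_i\in H^0(P,\sO_P(1)),\quad y_{\alpha i}\in H^0(P,\sO_P(1)\otimes M),\qquad 0\le i\le n,\quad 0\le\alpha\le2 .\]
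Being a projective bundle over a rational surface, $P$ satisfies $(*)$.

Let $G$ be the finite flat group scheme over $Y$ whose points are the triples $(\tau_0,\tau_1,\tau_2)$ of sections of $M$ with $\tau_\alpha^q=0$. It acts on $P$ by
\[ x_i\longmapsto x_i,\qquad y_{\alpha i}\longmapsto y_{\alpha i}+\tau_\alpha x_i .\]
The sheaf of invariant functions contains $\sO_Y$ and all $q$--th powers. It therefore defines a variety $Q$ over $Y$ and a factorization
\[ P\stackrel{\rho}{\lra} Q\lra P^{(q)} \]
of the $e$--th relative Frobenius of $P$ over $k$ into finite maps. Thus $Q$ is projective and $\rho$ is a universal homeomorphism.

Let $P_i\subset P$ be the open set where $x_i\ne0$, and let $Q_i=\rho(P_i)$. Let $P^\circ$ and $Q^\circ$ be the unions of these sets. Their complements have codimension $n+1$. On $P_i$ we have the sections $t_{\alpha i}=y_{\alpha i}/x_i$ of $M$.
\end{abs}

\begin{lemma}\label{Charts}
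\begin{enumerate}
\item $Q^\circ$ is smooth over $Y$. After trivializing $M$ locally, the sheaf $\rho_*\sO_P$ is free over $Q_i$, with basis the monomials in $t_{0i},t_{1i},t_{2i}$ having all exponents less than $q$.
\item The differences $t_{\alpha i}-t_{\alpha j}$ are sections of $M$ on $Q_i\cap Q_j$. The powers $t_{\alpha i}^q$ are sections of $M^q$ on $Q_i$.
\item On $Q^\circ$, the bundle $\rho_*\sO_P/\sO_Q$ is an iterated extension of line bundles $L^{2l}$ with $1\le l\le 3q$.
\item On $P^\circ$, the map $\rho^*\Omega^1_Q\to\Omega^1_P$ has constant rank, and its kernel is $(L^{2q})^{\oplus3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and trivialize $M$ on an affine open set $U\subset Y$. Over $U$, the set $P_i$ is an affine space with coordinates
\[ t_\alpha=t_{\alpha i},\qquad u_j=\frac{x_j}{x_i},\qquad w_{\alpha j}=\frac{x_iy_{\alpha j}-x_jy_{\alpha i}}{x_i^2}\qquad (j\ne i).\]
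The group $G$ fixes $u_j$ and $w_{\alpha j}$, and it sends $t_\alpha$ to $t_\alpha+\tau_\alpha$. The ring of invariants is the polynomial ring
\[ \sO(U)[u_j,\,w_{\alpha j},\,t_\alpha^q]. \]
This proves (1). It also proves (2), because $t_{\alpha j}-t_{\alpha i}=w_{\alpha j}/u_j$.

A change of $i$ and of the trivialization replaces $t_\alpha$ by
\[ t'_\alpha=\lambda t_\alpha+\varphi_\alpha, \]
where $\lambda$ is a unit on $Y$ and $\varphi_\alpha$ is a function on $Q$. The local generators of $M^{-1}$ dual to the two trivializations are related by the same factor $\lambda$. Filter $\rho_*\sO_P$ by the total degree of the monomials in (1). A monomial of degree $l$ changes by the factor $\lambda^l$, up to monomials of lower degree. So the graded piece of degree $l$ is a direct sum of copies of $M^{-l}=L^{2l}$. This proves (3).

The map in (4) is injective on the summand generated by $\Omega^1_Y$, the $du_j$ and the $dw_{\alpha j}$, and identifies it with a subbundle of $\Omega^1_P$. It kills the three remaining basis elements $d(t_\alpha^q)$. Since $\lambda$ and $\varphi_\alpha$ are functions on $Q$, their $q$--th powers have zero differential on $Q$. Hence $d({t'_\alpha}^q)=\lambda^q\,d(t_\alpha^q)$ in $\Omega^1_Q$, and the kernel is $(M^{-q})^{\oplus3}$.
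\end{proof}

\begin{proof}[Proof of \eqref{Variety}]
Let $\sF$ run through the bundles $\Omega^1_P$ and $L^{2l}$, $0\le l\le3q$, on $P$. By Serre duality and Serre vanishing there is a very ample line bundle $A$ on $Q$ such that
\begin{equation}\label{Serre}
H^i(P,\sF\otimes A^{-j})=0\quad\text{for } i<\dim P,\ j\ge1 .
\end{equation}
Let $X\subset Q$ be the intersection of $\dim Q-n$ general members of $|A|$. It avoids $Q\setminus Q^\circ$, and by Bertini it is smooth of dimension $n$. Let $f\colon X\to Y$ be the projection.

Let $Z=\rho^{-1}(X)$, with its scheme structure. It is a complete intersection of ample divisors in $P$, and $Z\to X$ is a finite flat universal homeomorphism. The Koszul resolution of $\sO_Z$ and (\ref{Serre}) give
\begin{equation}\label{Koszul}
H^i(Z,\sF|_Z)=H^i(P,\sF),\qquad H^i(Z,\sF|_Z\otimes A^{-1})=0\qquad\text{for } i<n.
\end{equation}
By flatness, sections of a vector bundle on $X$ inject into sections of its pull back to $Z$. In particular $X$ is connected and $H^0(X,L^2)=0$.

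\smallskip
{\em Step 1: \'etale covers.} Apply (\ref{Lef}) to the successive intersections leading from $P$ to $Z$. We find $\pi_1^{\et}(Z)=\pi_1^{\et}(P)=1$. A universal homeomorphism does not change the \'etale fundamental group, so $\pi_1^{\et}(X)=1$.

\smallskip
{\em Step 2: $1$--forms.} The conormal bundle of $X$ in $Q^\circ$ is a direct sum of copies of $A^{-1}$. To prove $H^0(X,\Omega^1_X)=0$ it is therefore enough to show that
\[ H^0(X,\Omega^1_Q|_X)=0\qquad\text{and}\qquad H^1(X,A^{-1})=0 .\]
By (\ref{Charts})(4) there is an exact sequence
\[ 0\lra (L^{2q})^{\oplus3}|_Z\lra\rho^*\Omega^1_Q|_Z\lra\Omega^1_P|_Z .\]
By (\ref{Koszul}) and (\ref{Base}), we have $H^0(Z,L^{2q})=H^0(Y,L^{2q})=0$ and $H^0(Z,\Omega^1_P|_Z)=H^0(P,\Omega^1_P)=0$. This gives the first vanishing.

By (\ref{Charts})(3) and (\ref{Koszul}), the bundle $(\rho_*\sO_Z/\sO_X)\otimes A^{-1}$ has no sections. So $H^1(X,A^{-1})$ injects into $H^1(Z,A^{-1})$, which is zero. Assertion (1) is proved.

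\smallskip
{\em Step 3: the curves.} For $y\in Y$, the fiber $Z_y$ is cut out of the projective space $P_y$ by $\dim P_y-(n-2)$ equations. It is not empty, so $f$ is surjective. Fix $y_0\in Y$. Since $Q^\circ_{y_0}$ is smooth and $X$ is general, Bertini shows that $X_{y_0}$ is smooth of dimension $n-2$. Hence $f$ is smooth over a neighbourhood of $y_0$. A second application of Bertini shows that $C$ is a smooth curve.

For general $y$, the scheme $Z_y$ is a complete intersection of positive dimension in $P_y$. So every section of $A$ on $Z_y$ extends to $P_y$. It follows that $Z_C=\rho^{-1}(C)$ is a one--dimensional complete intersection in the projective space $P_y$. Therefore
\begin{equation}\label{ZC}
H^0(Z_C,\sO_{Z_C})=k .
\end{equation}
In particular $C$ is connected. This proves (2).

\smallskip
{\em Step 4: the classes.} Let $\xi_\alpha\in H^1(X,M)$ be the class of the cocycle $(t_{\alpha i}-t_{\alpha j})$ for the covering by the sets $X\cap Q_i$. Then $\xi_\alpha^{(\nu)}$ is represented by $(t_{\alpha i}^{p^\nu}-t_{\alpha j}^{p^\nu})$. For $\nu=e$ this is a coboundary, by (\ref{Charts})(2).

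Let $\nu<e$. Trivialize $M$ at the point $f(C)$. Suppose that $\sum c_\alpha\xi_\alpha^{(\nu)}$ restricts to zero on $C$, where $c_\alpha\in k$. Then there are functions $\psi_i$ on $C\cap Q_i$ such that the functions
\[ \sum_\alpha c_\alpha t_{\alpha i}^{p^\nu}-\psi_i \]
glue to a global function on $Z_C$. This function is constant by (\ref{ZC}). But $p^\nu<q$, so by (\ref{Charts})(1) the elements $1,t_{0i}^{p^\nu},t_{1i}^{p^\nu},t_{2i}^{p^\nu}$ are part of a basis of $\rho_*\sO_{Z_C}$ over $C\cap Q_i$. Hence all $c_\alpha$ are zero.
\end{proof}

\section{The bundles}

Let $X$ be as in (\ref{Variety}).

\begin{abs}{\bf The polarization.}
Put $H=A+mB$ with $m>0$. It is ample, since $B$ is nef. The curve $C$ has numerical class $A^{n-3}B^2$, and $B^3=0$. Therefore, as numerical classes of curves,
\[ H^{n-1}=A^{n-1}+(n-1)m\,A^{n-2}B+\binom{n-1}{2}m^2\,C .\]
For every effective divisor $D$ on $X$ we obtain
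\begin{equation}\label{Degree}
D.H^{n-1}\ge m^2\,(D.C).
\end{equation}
On the other hand $L.C=0$, and $L.A^{n-2}B=(L.B)_Y\,(A.C)>0$. So $\deg L$ is an affine linear function of $m$ with positive slope. We fix $m$ so large that
\begin{equation}\label{Choice}
0<q\deg L<m^2 .
\end{equation}
In particular $H^0(X,L^{-2})=0$.
\end{abs}

\begin{abs}{\bf The extensions.}
Let $\sR=k\langle R_1,R_2\rangle$ and put $R_0=1$. For a finite dimensional $\sR$--module $V$, let
\begin{equation}\label{Ext}
0\lra V\otimes L^{-1}\lra E_V\lra V\otimes L\lra0
\end{equation}
be the extension with class
\[ \sum_{\alpha=0}^2 R_\alpha\otimes\xi_\alpha\ \in\ \End_k(V)\otimes H^1(X,L^{-2}). \]
\end{abs}

\begin{lemma}\label{Faithful}
We have $\Hom(E_V,E_W)=\Hom_\sR(V,W)$, compatibly with composition.
\end{lemma}

\begin{proof}
As $H^0(X,L^2)=0$, a map $E_V\to E_W$ sends $V\otimes L^{-1}$ to $W\otimes L^{-1}$. It induces linear maps $\phi',\phi''\colon V\to W$ on the subbundles and on the quotients. These determine it, because $H^0(X,L^{-2})=0$. A pair $(\phi',\phi'')$ occurs if and only if
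\[ \sum_\alpha(\phi'R_\alpha-R_\alpha\phi'')\otimes\xi_\alpha=0 .\]
The $\xi_\alpha$ are linearly independent. So for $\alpha=0$ the condition says $\phi'=\phi''$, and for $\alpha=1,2$ it says that this map is $\sR$--linear.
\end{proof}

\begin{proposition}\label{Stable}
Let $V$ be a simple $\sR$--module of dimension $a$ and let $0\le\nu<e$. Then $(F^\nu)^*E_V$ is $H$--stable.
\end{proposition}

\begin{proof}
Put $E=(F^\nu)^*E_V$ and $\Lambda=L^{p^\nu}$. Twisting $V$ by a power of the Frobenius of $k$ gives another simple module, which we again denote by $V$. Then $E$ is an extension of $V\otimes\Lambda$ by $V\otimes\Lambda^{-1}$, with class $\sum R_\alpha\otimes\xi_\alpha^{(\nu)}$.

Let $\sG\subset E$ be a subsheaf with $0<\rk\sG<2a$. It sits in an exact sequence
\[ 0\lra S_2\otimes\Lambda^{-1}\lra\sG\lra S_1\otimes\Lambda\lra0 \]
with subsheaves $S_1,S_2\subset V\otimes\sO_X$, of ranks $s_1,s_2$ say. The dual of the determinant of $S_i$ has a nonzero section. So $c_1(S_i)=-D_i$ with $D_i$ effective or zero. Put
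\[ \delta_i=D_i.C,\qquad\delta=\delta_1+\delta_2 .\]
By (\ref{Degree}),
\begin{equation}\label{Estimate}
\deg\sG\le(s_1-s_2)\deg\Lambda-m^2\delta .
\end{equation}

{\em Claim.} We have $s_1-s_2\le\delta$. If $\delta=0$, then $s_1<s_2$.

The sheaves $S_i$ are locally free outside a set of codimension at least two. A general $C$ avoids this set, and it meets the open set where the $S_i$ are subbundles. Then $S_i|_C$ is a subsheaf of $V\otimes\sO_C$ of rank $s_i$ and degree $-\delta_i$, and the sequence above stays exact on $C$. By (\ref{Const}) there are subspaces $U_1,U_2\subset V$ with
\begin{align*}
U_1\otimes\sO_C&\subset S_1|_C, & \dim U_1&\ge s_1-\delta_1,\\
S_2|_C&\subset U_2\otimes\sO_C, & \dim U_2&\le s_2+\delta_2 .
\end{align*}
Trivialize $\Lambda$ on $C$. The map $\sG|_C\to E|_C/(U_2\otimes\sO_C)$ kills $S_2|_C$. It therefore lifts $S_1|_C$, and with it $U_1\otimes\sO_C$, to the middle term of
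\[ 0\lra(V/U_2)\otimes\sO_C\lra E|_C/(U_2\otimes\sO_C)\lra V\otimes\sO_C\lra0 .\]
This means that the image of $\sum R_\alpha\otimes\xi_\alpha^{(\nu)}|_C$ in $\Hom_k(U_1,V/U_2)\otimes H^1(C,\sO_C)$ is zero. By (\ref{Variety})(3),
\[ R_\alpha(U_1)\subset U_2\quad\text{for }\alpha=0,1,2 .\]
For $\alpha=0$ we get $U_1\subset U_2$, hence $s_1-\delta_1\le s_2+\delta_2$. This is the first part of the claim.

If $\delta=0$, then $\dim U_i=s_i$. Suppose in addition that $s_1=s_2$. Then $U_1=U_2$ is a submodule of $V$, so it is $0$ or $V$. Then $\sG$ has rank $0$ or $2a$, which was excluded. The claim is proved.

If $\delta=0$, the claim and (\ref{Estimate}) give $\deg\sG\le-\deg\Lambda<0$. If $\delta>0$, they give
\[ \deg\sG\le\delta\,(\deg\Lambda-m^2), \]
which is negative by (\ref{Choice}). Since $\deg E=0$, the bundle $E$ is stable.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of \eqref{Main}]
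{\em 1. Case $n\ge3$.} Take $X$ from (\ref{Variety}) and $H$ from Section 4. Assertion (1) follows from (\ref{Star}).

By (\ref{Ext}) and (\ref{Base}),
\[ [E_V]=a\,f^*([L]+[L^{-1}])=2a\,[\sO_X]. \]
Together with (\ref{Faithful}) and (\ref{Stable}) this proves (2), and also the first half of (3). Finally $\xi_\alpha^{(e)}=0$ for all $\alpha$, so
\[ (F^e)^*E_V\simeq(L^q)^{\oplus a}\oplus(L^{-q})^{\oplus a}. \]
This bundle is not semistable, because $\deg L>0$.

\smallskip
{\em 2. Case $n=2$.} Fix a bound $a_0$ for $a$. Let $(X,H)$ be the threefold just constructed. After passing to a multiple we may assume that $H$ is very ample. Let $X'\in|dH|$ be a smooth surface, with $d\gg0$.

By (\ref{Lef}), $X'$ is connected and $\pi_1^{\et}(X')=1$. For a fixed vector bundle $\sF$ on $X$ we have $H^i(X,\sF(-jH))=0$ for $i\le2$ and $j\gg0$. Applied to $\sF=\Omega^1_X$ and $\sF=\sO_X$, this gives
\[ H^0(X',\Omega^1_X|_{X'})=0,\qquad H^1(X',\sO_{X'}(-dH))=0 .\]
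The conormal sequence shows $H^0(X',\Omega^1_{X'})=0$. Thus $X'$ satisfies $(*)$, and (1) holds.

Applied to $\sF=L^{\pm2}$, the same vanishing shows that $H^0(X',L^{\pm2})=0$ and that the $\xi_\alpha$ remain linearly independent on $X'$. So the proof of (\ref{Faithful}) applies to the restrictions $E_V|_{X'}$.

The bundles $(F^\nu)^*E_V$ with $V$ simple, $\dim V\le a_0$ and $\nu<e$ are stable. They have rank at most $2a_0$ and trivial Chern classes. By the restriction theorem in (\ref{Lef}), one value of $d$ makes all their restrictions to $X'$ stable. The identity in $K_0$ and the splitting of $(F^e)^*E_V$ restrict to $X'$, and $L|_{X'}$ has positive degree. This proves (2) and (3).
\end{proof}

\begin{remark}
The equality $(L.L)=0$ was used only to compute the class of $E_V$. In (\ref{Base}), take $g>4q$ and put only $s^2-2$ points on $\Gamma$, besides the one point off $\Gamma$. Then $N$ has degree two, (\ref{Nvan}) can be arranged as before, and $(L.L)=1$. The rest of the construction is unchanged. It now gives stable bundles with $c_1(E_V)=0$ and with $c_2(E_V)$ equal to $-a$ times the class of a general fiber of $f$. So Bogomolov's inequality also fails on varieties satisfying $(*)$, in every dimension $n\ge2$.
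\end{remark}

\begin{thebibliography}{SGA2}

\bibitem[DM]{DM} L. Ducrohet, V. B. Mehta, {\em Density of vector bundles periodic under the action of Frobenius}. Bull. Sci. Math. 134 (2010).

\bibitem[Ek]{Ek} T. Ekedahl, {\em Canonical models of surfaces of general type in positive characteristic}. Publ. Math. IH\'ES 67 (1988).

\bibitem[EM1]{EM1} H. Esnault, V. B. Mehta, {\em Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}. Invent. Math. 181 (2010).

\bibitem[EM2]{EM2} H. Esnault, V. B. Mehta, {\em Weak density of the fundamental group scheme}. Int. Math. Res. Not. (2011).

\bibitem[ES]{ES} H. Esnault, A. Shiho, {\em Convergent isocrystals on simply connected varieties}. Ann. Inst. Fourier 68 (2018).

\bibitem[La1]{La04} A. Langer, {\em Semistable sheaves in positive characteristic}. Ann. of Math. 159 (2004).

\bibitem[La2]{LaS} A. Langer, {\em On the S--fundamental group scheme}. Ann. Inst. Fourier 61 (2011).

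\bibitem[La3]{La26} A. Langer, {\em Stability of vector bundles and reduction mod $p$}. arXiv:2610.14276.

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, {\em Homogeneous bundles in characteristic $p$}. In: Algebraic geometry -- open problems (Ravello, 1982), Lecture Notes in Math. 997, Springer, 1983.

\bibitem[Na]{Na} M. Nagata, {\em On the 14-th problem of Hilbert}. Amer. J. Math. 81 (1959).

\bibitem[Ra1]{Ray1} M. Raynaud, {\em Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}. In: C. P. Ramanujam -- a tribute, Springer, 1978.

\bibitem[Ra2]{Ray2} M. Raynaud, {\em ``$p$--torsion'' du sch\'ema de Picard}. Ast\'erisque 64 (1979).

\bibitem[Se]{Se} J.-P. Serre, {\em Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}. Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958.

\bibitem[SGA2]{SGA2} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}. North-Holland, 1968.

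\end{thebibliography}

\end{document}
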